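\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{df}[lemma]{Definition}

\DeclareMathOperator{\GA}{GA}
\DeclareMathOperator{\SA}{SA}
\DeclareMathOperator{\TA}{TA}
\DeclareMathOperator{\EA}{EA}
\DeclareMathOperator{\NA}{NA}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\id}{\mathrm{id}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}

\title[Stable tameness: a uniform bound]{Stable tameness of polynomial automorphisms over regular rings: a uniform bound}
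\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Polynomial automorphism, stable tameness, local-global principle. {\em Mathematics Subject Classification (2020):} 14R10, 13B25, 19B14}

\begin{document}

\begin{abstract}
We prove that every automorphism of $R[x,y]$ over a regular ring $R$ containing a field becomes tame after adding three variables. This bound was previously known for Dedekind $\QQ$-algebras. More generally, an automorphism in $n$ variables over such a ring is tame in $2n+1$ variables as soon as it is tame over every residue field. We also show that over any $\QQ$-algebra a locally tame automorphism in $n\geq 3$ variables is tame, which answers for these rings a question of Berson, Dubouloz, Furter and Maubach.
\end{abstract}

\maketitle

\section{Introduction}

This paper bounds the number of variables that must be added to a plane polynomial automorphism over a regular ring in order to make it tame. For rings containing a field the bound depends neither on the automorphism nor on the ring. The proof rests on a version of Quillen's patching for polynomial automorphisms in which the number of variables stays fixed.

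We first describe the setting. For a commutative ring $R$ let $\GA_n(R)$ be the group of polynomial automorphisms of affine $n$-space over $R$. An automorphism is {\it elementary} if it adds to one variable a polynomial in the other ones. The {\it tame} subgroup $\TA_n(R)$ is generated by the elementary automorphisms and $\GL_n(R)$. We embed $\GA_n(R)$ into $\GA_{n+1}(R)$ by letting it fix the last variable, and call an automorphism {\it stably tame} if it lies in $\TA_N(R)$ for some $N$.

By the theorem of H.~Jung and W.~van der Kulk~\cite{Jung,Kulk} one has $\GA_2(k)=\TA_2(k)$ for every field $k$. This fails over every domain that is not a field: if $a$ is a nonzero nonunit, then Nagata's automorphism
\[ \bigl(x+a(ay+x^2),\ y-2x(ay+x^2)-a(ay+x^2)^2\bigr) \]
is not tame~\cite{Nag}. For $R=k[z]$, $a=z$ and $\operatorname{char}k=0$, I.~Shestakov and U.~Umirbaev~\cite{SU} showed that it does not even belong to $\TA_3(k)$. On the other hand, M.~Smith~\cite{Smith} observed that it becomes tame after adding one variable. Further families of stably tame automorphisms were found in~\cite{DY,Edo,Kut}.

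The general result is due to J.~Berson, A.~van den Essen and D.~Wright~\cite{BEW}: over a regular ring $R$ every element of $\GA_2(R)$ is stably tame. Call $\varphi\in\GA_n(R)$ {\it fibrewise tame} if it is tame over the residue field of every prime ideal of $R$. They proved, in fact, that all fibrewise tame automorphisms over a regular ring are stably tame~\cite[Theorem~4.12]{BEW}. For a Dedekind $\QQ$-algebra they obtained the inclusion $\GA_2(R)\subseteq\TA_5(R)$, see~\cite[Theorem~4.6]{BEW}. In the general case their argument introduces new variables at every step of an induction on $\dim R$, and again whenever local factorizations are patched together. It leaves open whether a fixed number of variables is enough. To our knowledge, no bound has been established even for $R=\mathbb C[z_1,z_2]$.

A regular local ring $(R,\fm)$ is called {\it unramified} if it contains a field or if its residue characteristic $p$ does not lie in $\fm^2$. A regular ring is unramified if all its localizations at maximal ideals are. For example, smooth $\ZZ$-algebras are unramified. Our main result is the following.

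\begin{theorem}\label{thm:main}
Let $R$ be a regular ring, let $n\geq2$, and let $\varphi\in\GA_n(R)$ be fibrewise tame. Then $\varphi\in\TA_N(R)$, where
\begin{enumerate}
\item $N=2n+1$ if $R$ contains a field;
\item $N=4n+3$ if $R$ is unramified;
\item $N=2^d(n+1)-1$ if $\dim R\leq d$, where $d\geq1$.
\end{enumerate}
\end{theorem}

\begin{corollary*}
If $R$ is a regular ring containing a field, or a Dedekind domain, then $\GA_2(R)\subseteq\TA_5(R)$. If $R$ is an unramified regular ring, then $\GA_2(R)\subseteq\TA_{11}(R)$. For any field $k$, an element of $\GA_m(k)$ fixing all but two of the variables belongs to $\TA_{m+3}(k)$.
\end{corollary*}

Our second result concerns {\it locally tame} automorphisms, i.\,e. those which are tame over $R_\fm$ for every maximal ideal $\fm$. They are stably tame by~\cite[Theorem~4.14]{BEW}. J.~Berson, A.~Dubouloz, J.-Ph.~Furter and S.~Maubach~\cite{BDFM} showed that all locally tame plane automorphisms over a domain are tame if and only if all its $2$-generated invertible modules are free. In~\cite[\S2.3]{BDFM} they asked for the obstructions in higher dimensions. Over $\QQ$-algebras there are none.

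\begin{theorem}\label{thm:local}
Let $R$ be a commutative ring and let $\varphi\in\GA_n(R)$ be locally tame. If $n\geq3$ and $R$ is a $\QQ$-algebra, then $\varphi\in\TA_n(R)$. If $n\geq2$ and $R$ is arbitrary, then $\varphi\in\TA_{n+1}(R)$.
\end{theorem}

Here is an outline of the proof of Theorem~\ref{thm:main} in the model case where $R$ is a local ring of a polynomial ring over $\QQ$ and $\varphi$ has Jacobian determinant $1$. We work throughout in $2n+1$ variables $X=(X_i)$, $Z=(Z_i)$, $Y$, and attach to $\varphi$ the family
\[ \varphi^\sharp(T)=\Bigl(X,\ \frac{\varphi(X+TZ)-\varphi(X)}{T},\ Y\Bigr). \]
Up to a translation this is the map $\Psi_t$ of~\cite[\S3]{BEW}, with a variable $T$ in place of $t$. At $T=1$ it differs from a copy of $\varphi$ by elementary factors. At $T=0$ it is given by the Jacobian matrix of $\varphi$, which becomes a product of elementary matrices in size $n+1$ by theorems of A.~Suslin and T.~Vorst. The statement that we prove by induction is that the {\it whole family} is a product of elementary automorphisms.

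Suppose that $\varphi\equiv\id$ modulo $a$ and that the statement holds over $R_a$. A dilation principle then gives it for $\varphi^\sharp(a^mT)$ with $m$ large. On the other hand, $\varphi^\sharp(T)$ and $\varphi^\sharp(aT)$ differ by elementary factors. In~\cite{BEW} a rescaling of this kind doubles the number of variables. We show that the new base point which it creates can be absorbed into $X$, so that the rescaling can be repeated $m$ times at no cost. To achieve the congruence $\varphi\equiv\id$, we choose $a$ so that $R/aR$ is a retract of $R$. General regular rings containing a field are reduced to the model case in the manner of H.~Lindel and T.~Vorst~\cite{Lin,Vorst}.

The dilation principle must not introduce variables either. Its proof requires conjugating an automorphism which moves $x_j$ and involves $x_i$ by one which moves $x_i$ and involves $x_j$, and there is no commutator formula for such a pair. For matrices one removes the offending generator by writing it as a commutator of generators with highly divisible coefficients. This device goes back to Suslin~\cite{Sus}. It is developed systematically, as root elimination in Steinberg pro-groups, by A.~Lavrenov, S.~Sinchuk and E.~Voronetsky~\cite{LSV}. In Section~\ref{sec:elim} we carry out such an elimination for nonlinear generators. Section~\ref{sec:rescale} treats the rescaling, and the theorems are proved in Section~\ref{sec:proof}.

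\section{Preliminaries}

All rings are commutative and unital, and regular rings are Noetherian. We write $[g,h]=ghg^{-1}h^{-1}$. Subscripts such as $\varphi_s$ and $\varphi_\fp$ denote localization. The subgroup of $\GL_n(R)$ generated by the elementary matrices is denoted by $\E_n(R)$.

\subsection{Generalities on polynomial automorphisms}
Elements of $\GA_n(R)$ are $n$-tuples of polynomials in $x=(x_1,\dots,x_n)$, multiplied as maps: $(\varphi\psi)(x)=\varphi(\psi(x))$. We denote by $J\varphi$ the Jacobian matrix and by $\SA_n(R)$ the subgroup defined by $\det J\varphi=1$. Let $\mathbf u_1,\dots,\mathbf u_n$ be the standard basis vectors. A polynomial {\it omits} $x_i$ if it does not depend on $x_i$. For such a polynomial $f$ put $e_i(f)=x+f\mathbf u_i$. These automorphisms generate a subgroup $\EA_n(R)\leq\SA_n(R)$.

The map $\EA_n(R)\to\EA_n(R/I)$ is surjective for every ideal $I$. For a field $k$ we have
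\begin{equation}\label{eq:field}
\TA_n(k)\cap\SA_n(k)=\EA_n(k).
\end{equation}
Indeed, $\TA_n(k)$ is generated by $\EA_n(k)$ and the diagonal matrices, which normalize it, and $\SL_n(k)=\E_n(k)$.

Let $j\neq u$. Suppose that $f$ omits $x_j$, and that $h$ and $\nu$ omit both $x_j$ and $x_u$. Direct substitution gives
\begin{align}
e_u(-h)\,e_j(f)\,e_u(h)&=e_j\bigl(f\circ e_u(h)\bigr),\label{eq:conj}\\
[e_j(f),\,e_u(h)]&=e_j\bigl(f-f\circ e_u(-h)\bigr),\label{eq:comm}\\
[e_j(x_u\nu),\,e_u(h)]&=e_j(h\nu).\label{eq:comm2}
\end{align}

For a polynomial, or a tuple of polynomials, $F$ in $n$ variables put
\[ \Delta F(X,Z)=\frac{F(X+TZ)-F(X)}{T}. \]
Here $X$ and $Z$ are $n$-tuples of variables, and $\Delta F$ has coefficients in $R[T]$. Since $\psi(X+TZ)=\psi(X)+T\Delta\psi(X,Z)$, we have the chain rule
\begin{equation}\label{eq:chain}
\Delta(\varphi\psi)(X,Z)=\Delta\varphi\bigl(\psi(X),\Delta\psi(X,Z)\bigr).
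\end{equation}

\subsection{Narrow automorphisms}
To treat all characteristics at once we use a subgroup of $\EA_N(R)$.

\begin{df}
Let $N\geq3$. An elementary automorphism $e_i(f)$ in $N$ variables is {\it narrow} if $f$ omits some variable besides $x_i$. For an ideal $I$ of a ring $R$ let $\NA_N(I)\leq\GA_N(R)$ be the subgroup generated by the narrow automorphisms $e_i(f)$ such that all coefficients of $f$ lie in $I$.
\end{df}

No normal closure is taken in this definition. Since $e_i$ is additive, it is enough to use the generators $e_i(a\mu)$, where $a\in I$ and $\mu$ is a monomial omitting $x_i$ and one more variable.

\begin{lemma}\label{lem:narrow}
Let $N\geq3$.
\begin{enumerate}
\item The group $\NA_N(R)$ contains the translations, $\E_N(R)$ and $\EA_{N-1}(R)$. It is normalized by permutation matrices and invertible diagonal matrices.
\item If $R$ is local, then $\GL_N(R)$ normalizes $\NA_N(B)$ for every $R$-algebra $B$.
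\item If $R$ is a $\QQ$-algebra, then $\NA_N(R)=\EA_N(R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion is clear. The second follows because $\GL_N$ of a local ring is generated by elementary and diagonal matrices. Over a $\QQ$-algebra every polynomial omitting $x_i$ is a sum of terms $c\ell^q$, where $c\in R$ and $\ell$ is a nonzero rational linear form omitting $x_i$. The automorphism $e_i(c\ell^q)$ is conjugate under $\GL_N(\QQ)$ to a narrow automorphism $e_i(cx_j^q)$, so the third assertion follows from the second.
\end{proof}

\subsection{Regular local rings}
We need two known results and an elementary lemma.

\begin{lemma}[Suslin, Vorst, Stavrova]\label{lem:linear}
Let $R$ be a regular local ring and $r\geq3$. If $R$ is unramified, or if $r\geq\dim R+2$, then $\SL_r(R[x_1,\dots,x_m])=\E_r(R[x_1,\dots,x_m])$ for all $m$.
\end{lemma}
\begin{proof}
The case $r\geq\dim R+2$ is Suslin's theorem~\cite{Sus}. For an unramified regular ring $A$ one has $\SL_r(A[x])=\SL_r(A)\E_r(A[x])$ by~\cite[Theorem~1.5]{Sta}, the geometric case being due to Vorst~\cite{Vorst}. Apply this to the unramified regular rings $R[x_1,\dots,x_j]$ and use $\SL_r(R)=\E_r(R)$.
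\end{proof}

By a {\it rational local $k$-algebra} we mean a localization of a polynomial ring $k[z_1,\dots,z_d]$ at a prime ideal.

\begin{lemma}[Gabber]\label{lem:gabber}
Let $(R,\fm)$ be the local ring of a smooth variety over a field $k$ at a closed point, and let $0\neq f\in\fm$. There exist a rational local $k$-algebra $R_0\subseteq R$ and an element $h\in R_0$ such that $R_h=R_f$ and $R_0/hR_0\to R/hR$ is an isomorphism.
\end{lemma}
\begin{proof}
Let $D$ be the reduced divisor of zeros of $f$. We use Gabber's presentation lemma, see~\cite[Theorem~3.1.1]{CHK} for infinite $k$ and~\cite[Theorem~1.1, Remark~1.3]{HK} for finite $k$. It provides a neighbourhood $U$ of the point and an \'etale map from $U$ to an open subset $V$ of an affine space, such that $D\cap U$ maps isomorphically onto a closed subscheme $D_0\subseteq V$ and is the full preimage of $D_0$. Take for $R_0$ the local ring of $V$ at the image of the point, and for $h$ a local equation of $D_0$. Then $hR=\sqrt{fR}$ and $R_0/hR_0\cong R/hR$.
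\end{proof}

\begin{lemma}\label{lem:retract}
Let $k$ be a perfect field and $(R,\fm)$ a rational local $k$-algebra of dimension $e\geq2$. There is $a\in\fm$ such that $R/aR$ is a rational local $k$-algebra of dimension $e-1$ and the ring homomorphism $R\to R/aR$ has a section.
\end{lemma}
\begin{proof}
Some of the variables $z_i$ form a separating transcendence basis of $L=R/\fm$ over $k$. They generate a subfield $K\subseteq R$, and $R=K[y_1,\dots,y_e]_\fn$, where the $y_i$ are the remaining variables and $\fn$ is maximal. The extension $L/K$ is finite and separable. Put $M=K[\bar y_2,\dots,\bar y_e]\subseteq L$.

We claim that $L=K(\bar y_1+c)$ for some $c\in M$. For infinite $K$ this is the usual proof of the primitive element theorem. Let $|K|=q$ and $|M|=q^m$, and let $L'$ be a maximal proper subfield of $L$ containing $K$. If $M\subseteq L'$, then no element $\bar y_1+c$ lies in $L'$. Otherwise $[M:M\cap L']=[L:L']$, and the elements $c$ with $\bar y_1+c\in L'$ form at most one coset of $M\cap L'$. Different $L'$ have different degrees, so at most $q+\dots+q^{m-1}<q^m$ values of $c$ are excluded. This proves the claim.

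Adding to $y_1$ a polynomial in $y_2,\dots,y_e$, we may thus assume that $L=K[\bar y_1]$. Then $a=y_e-Q(y_1)\in\fn$ for some polynomial $Q$ over $K$. The localization of $K[y_1,\dots,y_{e-1}]$ at the contraction of $\fn$ is a subring of $R$ which maps isomorphically onto $R/aR$.
\end{proof}

\section{Elimination of generators}\label{sec:elim}

Throughout this section $N\geq3$. We begin with a substitute for Vandermonde interpolation which needs no units.

\begin{lemma}\label{lem:interp}
Let $F(\lambda)=\sum_{r=0}^dF_r\lambda^r$, $d\geq1$, be a polynomial with coefficients in a module over a ring $C$, and let $t\in C$.
\begin{enumerate}
\item $t^{d(d+1)/2}F(1)$ is a $C$-linear combination of $F(t),\dots,F(t^{d+1})$.
\item If $F_0=0$, then $F(t^d)$ is a $C$-linear combination of $tF(1),\dots,tF(t^{d-1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $p(\xi)=\sum_jp_j\xi^j\in C[\xi]$ we have $\sum_jp_jF(t^j)=\sum_rp(t^r)F_r$. For the first assertion take $p=\prod_{r=0}^d(\xi-t^r)$, whose constant term is $\pm t^{d(d+1)/2}$. For the second take $p=\prod_{r=1}^d(\xi-t^r)$, which is monic with all lower coefficients divisible by $t$. In both cases the right-hand side vanishes.
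\end{proof}

\begin{prop}\label{prop:normal}
Let $I$ be an ideal of a ring $C$. Assume that for all $a\in I$ and $r\geq1$ one can write $a=t^ra'$ with $t,a'\in I$. Then $\NA_N(C)$ normalizes $\NA_N(I)$.
\end{prop}
\begin{proof}
Put $\Gamma=\NA_N(I)$. Let $P_j$ be the set of polynomials $f\in C[x]$ omitting $x_j$ such that $e_j(af)\in\Gamma$ for all $a\in I$. It is a $C$-module, and it contains every polynomial omitting $x_j$ and one more variable. We first show that
\begin{equation}\label{eq:stable}
f\circ e_u(h)\in P_j\quad\text{if $f\in P_j$, $u\neq j$, and $h\in C[x]$ omits $x_j$ and $x_u$.}
\end{equation}
Put $F(\lambda)=f\circ e_u(\lambda h)$. For $t\in I$ we have $e_u(th)\in\Gamma$, so $F(t)\in P_j$ by~\eqref{eq:conj}. By Lemma~\ref{lem:interp}(1) there is $r$ such that $t^rF(1)\in P_j$ for all $t\in I$. Writing an arbitrary $a\in I$ as $t^ra'$, we get $e_j(aF(1))\in\Gamma$. This proves~\eqref{eq:stable}.

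Now fix a generator $g=e_i(p)$ of $\NA_N(C)$, where $p$ omits $x_i$ and $x_l$, $l\neq i$. Since $g^{-1}$ is also a generator, it suffices to prove that the subgroup
\[ \Gamma'=\{\gamma\in\Gamma\mid g\gamma g^{-1}\in\Gamma\} \]
contains every generator $\gamma=e_j(a\mu)$ of $\Gamma$. Here $a\in I$, and $\mu$ is a monomial omitting $x_j$ and one more variable.

{\it Case 1: $j=i$.} Then $g$ commutes with $\gamma$.

{\it Case 2: $j=l$.} By~\eqref{eq:conj} we have $g\gamma g^{-1}=e_l(a\,\mu\circ e_i(-p))$, which lies in $\Gamma$ by~\eqref{eq:stable}.

{\it Case 3: $j\neq i$ and $\mu$ omits $x_i$.} Choose $d\geq\max(1,\deg p)$, write $a=t^da'$ with $t,a'\in I$, and put
\[ F(\lambda)=p-p\circ e_j(-\lambda a'\mu). \]
Then $F(0)=0$, and $F(c)\in P_i$ for all $c\in C$ by~\eqref{eq:stable}. Hence $F(t^d)\in tP_i$ by Lemma~\ref{lem:interp}(2). By~\eqref{eq:comm} we obtain $[g,\gamma]=e_i(F(t^d))\in\Gamma$, so $\gamma\in\Gamma'$.

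{\it Case 4: $j\neq i,l$ and $\mu=x_i^q\nu$, where $q\geq1$ and $\nu$ omits $x_i$.} These are the generators to be eliminated. The monomial $\mu$ omits some $x_u$ with $u\neq i,j$. Writing $a=a_1a_2$ with $a_1,a_2\in I$, we obtain from~\eqref{eq:comm2}
\[ \gamma=[e_j(a_1x_u\nu),\ e_u(a_2x_i^q)]. \]
Both entries are generators of $\Gamma$, and the first lies in $\Gamma'$ by Case~3. If $\mu$ omits $x_l$, we choose $u=l$, and the second entry lies in $\Gamma'$ by Case~2. This settles Case~4 for all monomials omitting $x_l$. If $\mu$ involves $x_l$, then $u\neq i,l$, and the second entry lies in $\Gamma'$ by what was just shown, because $x_i^q$ omits $x_l$.
\end{proof}

The dilation and patching principles now follow as in~\cite{Qui,Sus}. In the next two lemmas the notation $\alpha(c)$ refers to the substitution of $c$ for the variable $T$ of the coefficient ring.

\begin{lemma}\label{lem:dilation}
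Let $s\in R$ and $\alpha\in\GA_N(R[T])$. If $\alpha(0)=\id$ and $\alpha_s\in\NA_N(R_s[T])$, then $\alpha(s^mT)\in\NA_N(R[T])$ for some $m\geq0$.
\end{lemma}
\begin{proof}
Put $B=R_s[T]$ and let $U$ be a new variable. Write $\alpha_s(TU)$ as a product of narrow automorphisms over $B[U]$, and split each factor as $e_i(f_0)e_i(Uf_1)$ with $f_0$ independent of $U$. The product of the factors $e_i(f_0)$ is the identity. Therefore $\alpha_s(TU)$ is a product of $\NA_N(B)$-conjugates of elements of $\NA_N(UB[U])$.

Apply Proposition~\ref{prop:normal} to the ring $C=\bigcup_rB[U^{1/r}]$ and the ideal $I$ generated by all $U^{1/r}$. We get $\alpha_s(TU)\in\NA_N(I)$. A factorization witnessing this is defined over a single ring $B[U^{1/r}]$. Renaming the variable, we obtain
\[ \alpha_s(TU^r)=\prod_ke_{i_k}(Uf_k),\qquad f_k\in R_s[T,U][x], \]
with narrow factors. After the substitution $U\mapsto s^qU$ with $q$ large, all the coefficients come from $UR[T,U]$. Thus there is $\beta\in\NA_N(UR[T,U])$ with the same localization as $\alpha(s^{qr}TU^r)$. Both automorphisms are trivial at $U=0$. So their coefficients differ by finitely many elements $Uc$, where $c\in R[T,U]$ is killed by a fixed power $s^{q'}$. They become equal after the substitution $U\mapsto s^{q'}$, and we may take $m=(q+q')r$.
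\end{proof}

\begin{lemma}\label{lem:patching}
Let $\alpha\in\GA_N(R[T])$. If $\alpha(0)=\id$ and $\alpha_\fm\in\NA_N(R_\fm[T])$ for every maximal ideal $\fm$ of $R$, then $\alpha\in\NA_N(R[T])$.
\end{lemma}
\begin{proof}
Consider the set
\[ \mathfrak a=\{a\in R\mid\alpha(T+aS)\,\alpha(T)^{-1}\in\NA_N(R[T,S])\}. \]
The substitutions $S\mapsto cS$ and $T\mapsto T+bS$ show that it is an ideal. For every $\fm$ there is $s\notin\fm$ with $\alpha_s\in\NA_N(R_s[T])$. Lemma~\ref{lem:dilation}, applied to $\alpha(T+S)\alpha(T)^{-1}$ over the ring $R[T]$ with the variable $S$, shows that $\mathfrak a$ contains a power of $s$. Hence $1\in\mathfrak a$, and it remains to put $T=0$.
\end{proof}

\section{Rescaling of automorphisms}\label{sec:rescale}

In this section $n\geq2$ and $N=2n+1$. The $N$ variables are $X=(X_1,\dots,X_n)$, $Z=(Z_1,\dots,Z_n)$ and $Y$. We write $e_Y(f)$ for the elementary automorphism adding $f$ to $Y$.

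\subsection{Good automorphisms}
For $\varphi\in\GA_n(R)$ put
\[ \varphi^\sharp=\varphi^\sharp(T)=(X,\Delta\varphi(X,Z),Y),\qquad \varphi^X=(\varphi(X),Z,Y). \]
By~\eqref{eq:chain} the assignment $\varphi\mapsto\varphi^X\varphi^\sharp$ respects composition, and it preserves the identity. It is therefore a homomorphism $\GA_n(R)\to\GA_N(R[T])$. In particular, $\varphi^\sharp$ is invertible.

\begin{df}
An element $\varphi\in\GA_n(R)$ is {\it good} if $\varphi^\sharp\in\NA_N(R[T])$.
\end{df}

\begin{lemma}\label{lem:good}
The good elements form a subgroup of $\SA_n(R)$ which contains $\EA_n(R)$ and is contained in $\NA_N(R)$. Goodness is preserved by base change.
\end{lemma}
\begin{proof}
The last assertion is clear. We have
\[ \varphi^\sharp(1)=(X,Z-\varphi(X),Y)\,(X,\varphi(Z),Y)\,(X,Z+X,Y), \]
and the outer factors lie in $\NA_N(R)$. If $\varphi$ is good, the middle factor therefore lies in $\NA_N(R)$. Permuting the variables gives $\varphi^X\in\NA_N(R)$, and in particular $\varphi\in\SA_n(R)$. Thus $\varphi$ is good if and only if both $\varphi^X$ and $\varphi^X\varphi^\sharp$ lie in $\NA_N(R[T])$, and this condition defines a subgroup. Finally, $e_i(f)^\sharp$ adds to $Z_i$ the polynomial $\Delta f$, which omits $Z_i$ and $Y$.
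\end{proof}

\subsection{Automorphisms which are trivial along a divisor}
The next lemma is the reason why the number of variables does not grow.

\begin{lemma}\label{lem:zoom}
Let $a\in R$, and let $\varphi\in\GA_n(R)$ be congruent to $\id$ modulo $a$. Then
\[ \varphi^\sharp(aT)\in\NA_N(R[T])\cdot\varphi^\sharp(T)\cdot\NA_N(R[T]). \]
\end{lemma}
\begin{proof}
Write $\varphi=x+aF$ with $F=(F_1,\dots,F_n)$. For $0\leq k\leq n$ consider the matrices
\[ D_k=\operatorname{diag}(\underbrace{a,\dots,a}_{k},1,\dots,1),\qquad D'_k=\operatorname{diag}(\underbrace{1,\dots,1}_{k},a,\dots,a) \]
and the polynomial maps
\[ \theta_k=\bigl(X,\ Z+D'_k\,\Delta F(X,D_kZ),\ Y\bigr). \]
Then $\theta_0=\varphi^\sharp(T)$ and $\theta_n=\varphi^\sharp(aT)$. Fix $k\geq1$. It suffices to find $\omega,\sigma,\rho\in\NA_N(R[T])$ such that
\begin{equation}\label{eq:zoom}
\sigma\,\theta_{k-1}\,\omega\,\sigma^{-1}=\rho\,\theta_k.
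\end{equation}

Put $W=D_{k-1}Z$, so that $W_k=Z_k$, and let $\omega=e_Y(\Delta F_k(X,W))$. To see that $\omega\in\NA_N(R[T])$, let $\lambda_j\in\E_N(R[T])$ be the map which adds $TW_i$ to $X_i$ for all $i<j$, and put $f_j=\Delta F_k(X,W_j\mathbf u_j)$. A telescoping sum gives $\Delta F_k(X,W)=\sum_{j=1}^nf_j\circ\lambda_j$. Hence $\omega=\prod_j\lambda_j^{-1}e_Y(f_j)\lambda_j$. Each $e_Y(f_j)$ is narrow, because $f_j$ involves only $X$ and $Z_j$, and $n\geq2$.

Let $\sigma$ be the linear map $(X,Z,Y)\mapsto(X',Z',Y')$, where
\[ Y'=aY-Z_k,\qquad Z'_k=Y,\qquad X'_k=X_k-TY', \]
and $X'_j=X_j$, $Z'_j=Z_j$ for $j\neq k$. The matrix $\left(\begin{smallmatrix}0&1\\-1&a\end{smallmatrix}\right)$ lies in $\E_2(R)$, so $\sigma\in\E_N(R[T])$. We have
\[ X+TW=X'+TD_kZ',\qquad X=X'+TY'\mathbf u_k, \]
and consequently
\[ \Delta F(X,W)=\Delta F(X',D_kZ')-\Delta F(X',Y'\mathbf u_k). \]

The map $\theta_{k-1}\omega$ fixes $X$, adds $a\Delta F_k(X,W)$ to $Z_k$, and adds $\Delta F_k(X,W)$ to $Y$. So it fixes $Y'$ and $X'$, and it adds $D'_k\Delta F(X,W)$ to $Z'$. This is exactly~\eqref{eq:zoom} with
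\[ \rho=\bigl(X,\ Z-D'_k\,\Delta F(X,Y\mathbf u_k),\ Y\bigr). \]
Finally, $\rho$ adds to each $Z_j$ a polynomial omitting all of $Z_1,\dots,Z_n$, so $\rho\in\NA_N(R[T])$.
\end{proof}

Below, an $n\times n$ matrix is regarded as an $(n+1)\times(n+1)$ matrix in the usual way.

\begin{prop}\label{prop:step}
Let $a\in R$, and let $\varphi\in\GA_n(R)$ be congruent to $\id$ modulo $a$. Assume that $J\varphi\in\E_{n+1}(R[X])$ and that $\varphi_\fp$ is good for every prime $\fp$ not containing $a$. Then $\varphi$ is good.
\end{prop}
\begin{proof}
We have $\varphi^\sharp(0)=(X,J\varphi(X)Z,Y)$. An elementary matrix over $R[X]$ acting on $(Z,Y)$ involves only two of these $n+1\geq3$ variables, so it gives a narrow automorphism. Hence $\varphi^\sharp(0)\in\NA_N(R)$.

Put $\alpha=\varphi^\sharp(T)\varphi^\sharp(0)^{-1}$. Lemma~\ref{lem:patching} over $R_a$ gives $\alpha_a\in\NA_N(R_a[T])$. By Lemma~\ref{lem:dilation} we get $\varphi^\sharp(a^mT)\in\NA_N(R[T])$ for some $m$. Substituting $a^jT$ for $T$ in Lemma~\ref{lem:zoom}, we see that all $\varphi^\sharp(a^jT)$, $j\geq0$, lie in one double coset of $\NA_N(R[T])$. Thus $\varphi^\sharp(T)\in\NA_N(R[T])$.
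\end{proof}

\begin{corollary}\label{cor:step}
Assume that $\SL_{n+1}(R[X])=\E_{n+1}(R[X])$. Let $a\in R$ and $\varphi\in\SA_n(R)$. Then $\varphi$ is good in each of the following cases:
\begin{enumerate}
\item $\varphi$ is congruent modulo $a$ to a good element $\chi\in\GA_n(R)$, and $\varphi_\fp$ is good for all primes $\fp\not\ni a$;
\item the reduction of $\varphi$ lies in $\EA_n(R/aR)$, and $\varphi_\fp\in\EA_n(R_\fp)$ for all primes $\fp\not\ni a$.
\end{enumerate}
\end{corollary}
\begin{proof}
In the first case apply Proposition~\ref{prop:step} to $\chi^{-1}\varphi$. The second case follows by lifting the reduction of $\varphi$ to an element $\chi\in\EA_n(R)$.
\end{proof}

\subsection{Descent along an analytic isomorphism}
The following splitting argument is of the kind used in~\cite{BCW,Vorst}. The factor $\gamma$ need not be elementary in $n$ variables, but it is good, and this is all we need.

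\begin{lemma}\label{lem:descent}
Let $R_0\subseteq R$ be domains, and let $0\neq h\in R_0$ be such that $R_0/hR_0\to R/hR$ is an isomorphism. Let $\varphi\in\GA_n(R)$ satisfy $\varphi_h\in\EA_n(R_h)$. Then $\varphi=\gamma\psi$, where $\gamma\in\GA_n(R)$ is good and congruent to $\id$ modulo $h$, while $\psi\in\SA_n(R_0)$ and $\psi_h\in\EA_n((R_0)_h)$.
\end{lemma}
\begin{proof}
The assumption implies that $R\cap(R_0)_h=R_0$ and that $R_h=(R_0)_h+h^mR$ for all $m$. Write $\varphi=e_{i_1}(f_1)\cdots e_{i_r}(f_r)$ over $R_h$, and let $g_k$ be the product of the first $k-1$ factors. For each monomial $\mu$ occurring in $f_k$ put
\[ \gamma_{k,\mu}(S)=g_k\,e_{i_k}(S\mu)\,g_k^{-1}\in\EA_n(R_h[S]). \]
This automorphism is trivial at $S=0$, and its inverse is $\gamma_{k,\mu}(-S)$. So for large $m$ the element $\gamma_{k,\mu}(h^mS)$ lies in $\GA_n(R[S])$ and is congruent to $\id$ modulo $h$. It is good over $R_h[S]$. Apply Lemma~\ref{lem:dilation} to $\gamma_{k,\mu}(h^mS)^\sharp$ over the ring $R[T]$ with the variable $S$. After increasing $m$, we may assume that $\gamma_{k,\mu}(h^mS)$ is good over $R[S]$ for each of the finitely many pairs $(k,\mu)$.

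Now write $f_k=f'_k+h^m\sum_\mu c_{k,\mu}\mu$, where $c_{k,\mu}\in R$ and $f'_k\in(R_0)_h[x]$, using only monomials occurring in $f_k$. Put
\[ \gamma_k=g_k\,e_{i_k}(f_k-f'_k)\,g_k^{-1}=\prod_\mu\gamma_{k,\mu}(h^mc_{k,\mu}). \]
These elements are good over $R$ and congruent to $\id$ modulo $h$. Since $g_{k+1}=\gamma_kg_ke_{i_k}(f'_k)$, we have $\varphi=\gamma\psi$ with $\gamma=\gamma_r\cdots\gamma_1$ and $\psi=e_{i_1}(f'_1)\cdots e_{i_r}(f'_r)$. The coefficients of $\psi=\gamma^{-1}\varphi$ and of its inverse lie in $R\cap(R_0)_h=R_0$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{The local-global principle}

\begin{prop}\label{prop:local}
Let $N\geq3$ and $\varphi\in\GA_N(R)$. Assume that for every maximal ideal $\fm$ the element $\varphi_\fm$ lies in the group generated by $\GL_N(R_\fm)$ and $\NA_N(R_\fm)$. Then $\varphi$ is the product of an affine automorphism and an element of $\NA_N(R)$.
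\end{prop}
\begin{proof}
Composing with an affine automorphism, we may assume that $\varphi$ fixes the origin and that $J\varphi(0)=1$. As in~\cite{BCW}, consider $\alpha=\Delta\varphi(0,x)=\varphi(Tx)/T\in\GA_N(R[T])$. It specializes to $\id$ at $T=0$ and to $\varphi$ at $T=1$.

Write $\varphi_\fm=\psi_1\cdots\psi_r$ with each $\psi_k$ linear or narrow. By~\eqref{eq:chain} we have $\alpha_\fm=\prod_k\Delta\psi_k(c_k,x)$ for some $c_k\in R_\fm^N$. The $k$-th factor equals $\psi_k$ if $\psi_k$ is linear, and it is narrow if $\psi_k$ is narrow. By Lemma~\ref{lem:narrow}(2) we can write $\alpha_\fm=\lambda\beta$ with $\lambda\in\GL_N(R_\fm)$ and $\beta\in\NA_N(R_\fm[T])$. Putting $T=0$ shows that $\lambda\in\NA_N(R_\fm)$. Thus $\alpha\in\NA_N(R[T])$ by Lemma~\ref{lem:patching}, and we put $T=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
For the first assertion apply Proposition~\ref{prop:local} with $N=n$, using Lemma~\ref{lem:narrow}(3). For the second take $N=n+1$ and use Lemma~\ref{lem:narrow}(1).
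\end{proof}

\subsection{The uniform bound}

\begin{prop}\label{prop:equi}
Let $R$ be a regular local ring containing a field, and let $n\geq2$. Every fibrewise tame element $\varphi\in\SA_n(R)$ is good. In particular, $\varphi\in\NA_{2n+1}(R)$.
\end{prop}
\begin{proof}
Let $k$ be the prime field of $R$. If $R$ is a field, the claim follows from~\eqref{eq:field}. In general we proceed in three steps.

{\it Step 1: $R$ is a rational local $k$-algebra.} We use induction on $\dim R$. Corollary~\ref{cor:step} is applicable by Lemma~\ref{lem:linear}. If $\dim R=1$, apply its second part with a uniformizer $a$. If $\dim R\geq2$, choose $a$ and a section $\iota\colon R/aR\to R$ as in Lemma~\ref{lem:retract}. The reduction $\bar\varphi\in\SA_n(R/aR)$ is good by induction. Its base change $\chi$ along $\iota$ is then good, and $\chi\equiv\varphi$ modulo $a$. For $\fp\not\ni a$ the ring $R_\fp$ is a rational local $k$-algebra of smaller dimension, so $\varphi_\fp$ is good. Now apply Corollary~\ref{cor:step}(1).

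{\it Step 2: $R$ is the local ring of a smooth $k$-variety at a closed point.} We may assume that $R$ is not a field. Applying~\eqref{eq:field} to the fraction field, we find a nonzero nonunit $f$ with $\varphi_f\in\EA_n(R_f)$. Choose $R_0$ and $h$ by Lemma~\ref{lem:gabber}, and write $\varphi=\gamma\psi$ by Lemma~\ref{lem:descent}. The element $\psi\in\SA_n(R_0)$ is fibrewise tame. Indeed, it lies in $\EA_n((R_0)_h)$, and over $R_0/hR_0=R/hR$ it coincides with $\varphi$. So $\psi$ is good by Step~1, and hence $\varphi$ is good.

{\it Step 3: the general case.} Since $k$ is perfect, Popescu's theorem~\cite{Pop} shows that $R$ is a filtered colimit of smooth $k$-algebras $A_i$. We may assume that $\varphi$ comes from a compatible system $\varphi_i\in\SA_n(A_i)$. We claim that some $\varphi_i$ is fibrewise tame.

Let $B_i\subseteq\Spec A_i$ be the set of primes over whose residue fields $\varphi_i$ is not tame. If $\fp\notin B_i$, then $\varphi_i$ is tame over $(A_i/\fp)_f$ for some $f\notin\fp$. Hence $B_i$ is closed in the constructible topology, in which it is therefore compact and Hausdorff. The transition maps are continuous and send $B_j$ into $B_i$. If all $B_i$ were nonempty, their inverse limit would contain a point $(\fp_i)$, i.\,e. a prime $\fp$ of $R$. The residue field of $\fp$ is the colimit of those of the $\fp_i$, so $\varphi$ would not be tame over it. This proves the claim.

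Fix $i$ with $B_i=\varnothing$. Since $R$ is local, the map $A_i\to R$ factors through $(A_i)_\fn$ for some maximal ideal $\fn$. Now $\varphi$ is good by Step~2 and base change.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $R$ is reduced, $\det J\varphi$ is a unit of $R$. Multiplying by a diagonal matrix, we may assume that $\varphi\in\SA_n(R)$. By Proposition~\ref{prop:local} it suffices to prove that $\varphi\in\NA_N(R)$ when $(R,\fm)$ is local.

(1) This is Proposition~\ref{prop:equi}.

(2) By~(1) we may assume that $R$ contains no field. Let $p$ be the residue characteristic. Then $R/pR$ and the rings $R_\fp$ with $p\notin\fp$ are regular local rings containing a field. By Proposition~\ref{prop:equi} the image of $\varphi$ over each of them lies in $\EA_m$, where $m=2n+1$. Regard $\varphi$ as an element of $\SA_m(R)$. By Lemma~\ref{lem:linear} we may apply Corollary~\ref{cor:step}(2) with $m$ in place of $n$ and with $a=p$. We obtain $\varphi\in\NA_{2m+1}(R)=\NA_{4n+3}(R)$.

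(3) Put $n_d=2^d(n+1)-1$, so that $n_0=n$ and $n_d=2n_{d-1}+1$. We show by induction on $d=\dim R$ that $\varphi\in\EA_{n_d}(R)$, and that $\varphi\in\NA_{n_d}(R)$ if $d\geq1$. This suffices, since $\EA_m\subseteq\NA_{m'}$ for $m'>m\geq2$. For $d=0$ use~\eqref{eq:field}. For $d\geq1$ choose $a\in\fm\setminus\fm^2$ and put $m=n_{d-1}$. By induction the images of $\varphi$ over $R/aR$ and over all $R_\fp$ with $a\notin\fp$ lie in $\EA_m$. Since $m+1\geq3\cdot2^{d-1}\geq d+2$, Lemma~\ref{lem:linear} and Corollary~\ref{cor:step}(2) give $\varphi\in\NA_{2m+1}(R)$.
\end{proof}

The first two assertions of the corollary in the introduction follow, because every plane automorphism is fibrewise tame by the Jung--van der Kulk theorem. For the last one take $R=k[x_3,\dots,x_m]$. By Suslin's theorem~\cite{Sus} we have $\GL_5(R)=\GL_5(k)\E_5(R)$, so $\TA_5(R)\subseteq\TA_{m+3}(k)$.

\subsection{Concluding remarks}
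In~\cite{BEW} regularity is used to control the Jacobian matrix, and the extent to which it can be relaxed is left aside. If no bound is required, Proposition~\ref{prop:step} shows that the Jacobian matrix is the only obstruction.

\begin{prop}
Let $R$ be a Noetherian ring, and let $\varphi\in\GA_n(R)$ be stably tame over every residue field. Then $\varphi$ is stably tame if and only if the class of $J\varphi$ in $\mathrm K_1(R[x])$ lies in $\mathrm K_1(R)$.
\end{prop}
\begin{proof}
Necessity follows from the chain rule, after setting the additional variables equal to zero. Conversely, we may assume that $J\varphi(0)=1$, so that the class of $J\varphi$ is trivial. We show that $\varphi$ lies in $\EA(R)=\bigcup_m\EA_m(R)$. By Noetherian induction we may assume that $R\neq0$ and that this holds over all proper quotients of $R$.

There is $a\neq0$ with $\varphi_a\in\EA(R_a)$. Indeed, if $R$ is not reduced, take a nonzero nilpotent. Otherwise the localization at a minimal prime is a field, and we use~\eqref{eq:field}. For large $m$ the reduction of $\varphi$ modulo $a$ lifts to some $\chi\in\EA_m(R)$, and $\chi^{-1}\varphi\in\GA_m(R)$ satisfies the hypotheses of Proposition~\ref{prop:step}. Hence $\varphi\in\EA_{2m+1}(R)$.
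\end{proof}

Three questions are not settled here. First, over regular rings containing a field the optimal number of additional variables for plane automorphisms is at least one, by Nagata's example, and at most three; we do not know its exact value. Second, for ramified regular rings our bound depends on the dimension. Third, we do not know whether the additional variable in Theorem~\ref{thm:local} is needed when $n\geq3$ and $R$ is not a $\QQ$-algebra.

\end{document}
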